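\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\title{Formal duality in unions of arithmetic progressions}
\author{Claude}
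\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn, Kumar, Reiher and Sch\"urmann conjectured that, up to scaling and translation, the only periodic subsets of the line with a formal dual are $\ZZ$ and the TITO configuration. A periodic set is a finite union of arithmetic progressions. We show that the classification fails for countable unions: there are uncountably many formally self-dual limit-periodic sets, and they come arbitrarily close to $\ZZ$. For packings we prove the opposite. For every $\de>0$, only finitely many periodic sets of density $1$ and minimal distance at least $\de$ have a formal dual, and the limit-periodic class contains no further examples, up to sets of density zero. The construction uses negacyclic conference matrices and Rudin--Shapiro polynomials; the finiteness results use the polynomial method and a spectral gap theorem. The periodic conjecture itself remains open.
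\end{abstract}

\maketitle

\section{Introduction}

The Poisson summation formula relates the energy of a lattice under a pair potential $f$ to the energy of the dual lattice under $\hat f$. In their numerical study of the Gaussian core model, Cohn, Kumar and Sch\"urmann \cite{CKS} observed the same relation between apparent ground states that are not lattices, and named it \emph{formal duality}. This paper concerns the question of which subsets of the real line have a formal dual.

Let $\La\subseteq\RR$ be locally finite, and put $\La_R=\La\cap[-R,R)$ for positive integers $R$. The \emph{density} of $\La$ and the \emph{average pair sum} of a Schwartz function $f$ are
\begin{equation}\label{pairsum}
\rho(\La)=\lim_{R\to\infty}\frac{|\La_R|}{2R},\qquad
\Sigma_f(\La)=\lim_{R\to\infty}\frac1{|\La_R|}\sum_{x,y\in\La_R}f(x-y).
\end{equation}
We write $e(x)=e^{2\pi ix}$ and $\hat f(y)=\int f(x)e(-xy)\,dx$.

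\begin{defn}\label{dual}
Two sets $\La,\Ga\subseteq\RR$ of finite positive density are \emph{formally dual} if, for every Schwartz function $f$, their average pair sums exist and
\[\Sigma_f(\La)=\rho(\La)\,\Sigma_{\hat f}(\Ga).\]
If $\Ga=\La$, we call $\La$ \emph{formally self-dual}.
\end{defn}

For periodic sets this is the definition of Cohn, Kumar, Reiher and Sch\"urmann \cite{CKRS}. In the language of \cite{Hof}, it says that the diffraction of one set is the autocorrelation of the other, suitably normalized. After rescaling we may assume that the density is $1$. Two periodic examples are then known, both self-dual: $\ZZ$, and the \emph{TITO configuration} $2\ZZ\cup(2\ZZ+\frac12)$.

\begin{conj}[\cite{CKRS}]\label{mainconj}
Up to translation, $\ZZ$ and TITO are the only periodic subsets of $\RR$ of density $1$ with a periodic formal dual.
\end{conj}

Equivalently, the cyclic group $\ZZ_N$ contains a primitive formally dual pair only if $N=1$ or $4$ (see Section~\ref{periodic}). This was proved for prime powers and for square-free $N$ by Sch\"uler \cite{Sch} and Xia \cite{Xia}. Malikiosis \cite{Mal} proved it for $N=p^aq^b$, with finitely many possible exceptions for each pair of primes, and for $N$ divisible exactly once by a self-conjugate prime. Further cases are due to Li, Pott and Sch\"uler \cite{LPS}. These results all depend on the factorization of $N$.

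The authors of \cite[Section 2]{CKRS} also suggested extending the theory to aperiodic sets. If no long-range order is required, examples are easy to find: take a typical sample of the Poisson process, or alternate longer and longer blocks of $\ZZ$ and TITO. We consider instead sets that are exhausted by their periodic subsets. The period doubling chain is a familiar example; see \cite{BMS} for limit-periodic structures in general.

\begin{defn}\label{lp}
A set $\La\subseteq\RR$ of finite positive density is \emph{limit-periodic} if it is the union of periodic sets $P_1\subseteq P_2\subseteq\dotsb$ with $\rho(P_j)\to\rho(\La)$.
\end{defn}

Thus a periodic set is a finite disjoint union of commensurable arithmetic progressions. A limit-periodic set is a countable such union, in which the densities of the progressions add up to the density of the set. Our main result is that the analogue of Conjecture~\ref{mainconj} is false in this class.

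\begin{thm}\label{main}
For every $t\in(0,1)$ there is a formally self-dual limit-periodic set $\La\subseteq\QQ$ of density $1$ such that $\rho(\La\cap\ZZ)=t$. It cannot be made periodic by a change of density zero.
\end{thm}

A given set meets only countably many cosets of $\ZZ$, so these examples fall into uncountably many translation classes. They have pure point diffraction. Their symmetric difference with $\ZZ$ has density $2(1-t)$, which can be arbitrarily small.

The sets of Theorem~\ref{main} contain arbitrarily close pairs of points. The next two results show that this is necessary. For packings, which are the motivation for the subject, Conjecture~\ref{mainconj} holds with at most finitely many exceptions for each bound on the minimal distance, whatever the prime factors of $N$.

\begin{thm}\label{finite}
For every $\de>0$ there are, up to translation, only finitely many periodic sets of density $1$ and minimal distance at least $\de$ that have a periodic formal dual. The same is true if the bound on the distance is replaced by an upper bound on the energy for the potential $|x|^{-s}$, for any fixed $s>2$.
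\end{thm}

\begin{thm}\label{rigid}
Let $\La,\Ga$ be formally dual limit-periodic sets of density $1$, one of which has positive minimal distance. Then they are obtained from a formally dual pair of periodic sets by removing subsets of density zero.
\end{thm}

We do not settle Conjecture~\ref{mainconj}. Theorem~\ref{main} shows that a proof must use the finiteness of the period, and Theorem~\ref{finite} shows that the minimal distance tends to zero in any infinite family of counterexamples.

Aperiodic measures equal to their own Fourier transform are known \cite{BSS}. The difficulty in Theorem~\ref{main} is to obtain such a measure as the exact autocorrelation of a limit-periodic \emph{set}. We place subsets with disjoint spectra on the cosets of $\ZZ$, an idea familiar from the building sets of Davis and Jedwab \cite{DJ}, and we determine them one progression at a time, as for Toeplitz sequences \cite{JK}. Theorem~\ref{finite} uses the polynomial method of Coven and Meyerowitz \cite{CM}, brought to this subject in \cite{Mal}. Theorem~\ref{rigid} is related to results deducing periodicity from a spectral gap \cite{IK} or from a summation formula \cite{LO}. Those assume finitely many distances between neighbors, or uniformly discrete support and spectrum. We have neither, and use a theorem of Eremenko and Novikov \cite{EN} instead.

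The paper is organized as follows. Section~\ref{background} contains notation and two sequences with flat spectrum. In Section~\ref{structural} we give a criterion for formal self-duality. We develop the extension method in Section~\ref{method}, and use it to prove Theorem~\ref{main} in Section~\ref{infinite}. Theorems~\ref{finite} and~\ref{rigid} are proved in Sections~\ref{periodic} and~\ref{beyond}.

\section{Basic Fourier analytic background}\label{background}

\subsection{Notation}
Let $\Om_n=\frac1n\ZZ/\ZZ$ be the subgroup of order $n$ of $\QQ/\ZZ$. For a periodic function $F$ on $\ZZ$ and $v\in\QQ/\ZZ$, let $\wh F(v)$ be the mean value of $F(y)e(-vy)$. The function $F$ has period $n$ exactly when $\wh F$ is supported on $\Om_n$. If $h$ vanishes outside a progression $x+D\ZZ$, then
\begin{equation}\label{dilate}
h(x+Dy)=g(y)\ \text{ for all }y\quad\Longrightarrow\quad|\wh h(v)|=\frac1D\,|\wh g(Dv)|.
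\end{equation}
We also regard periodic functions as continuous functions on the compact group $\wh\ZZ=\varprojlim\ZZ/n\ZZ$, which carries its Haar probability measure. Its dual group is $\QQ/\ZZ$, so the notation $\wh F(v)$ extends to $L^2(\wh\ZZ)$. Translation by $1$ is ergodic on $\wh\ZZ$.

\subsection{Sequences with flat spectrum}
The first sequence is a row of a negacyclic conference matrix \cite{DGS}. We include the short proof.

\begin{lemma}\label{conference}
Let $q$ be an odd prime and $M=q+1$. There is a periodic function $c:\ZZ\to\{0,\pm1\}$, taking each of the values $\pm1$ with density at least $3/8$, such that $|\wh c\,|^2=q/M^2$ on $\Om_{2M}\sm\Om_M$ and $\wh c=0$ elsewhere.
\end{lemma}

\begin{proof}
Let $\alpha$ generate $\FF_{q^2}^{\star}$, let $\chi$ be the quadratic character of $\FF_q$, and put $c(y)=\chi(\Tr\alpha^y)$. Since $\alpha^M$ generates $\FF_q^{\star}$, we have $c(y+M)=-c(y)$. The zeros of $c$ have density $1/M$, so each sign has density $q/(2M)\geq3/8$.

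If $M\nmid j$, the map $z\mapsto(\Tr z,\Tr\alpha^jz)$ is a bijection $\FF_{q^2}\to\FF_q^2$, so the mean of $c(y+j)c(y)$ is $0$. If $M\mid j$, this mean is $(-1)^{j/M}q/M$. Taking Fourier coefficients in $j$ gives the formula for $|\wh c\,|^2$.
\end{proof}

\begin{lemma}\label{flat}
Let $m\mid M$ and $M\geq m^2$. There is a real periodic function $g$ with $|g|\leq9\sqrt M$, such that $|\wh g|=1$ on $\Om_M\sm\Om_m$ and $\wh g=0$ elsewhere.
\end{lemma}

\begin{proof}
The Rudin--Shapiro signs $\eps_k=\pm1$ satisfy $|\sum_{k=1}^K\eps_ke(kx)|\leq5\sqrt K$ for all $K$ and all real $x$ \cite{Rud}. Let $g(y)$ be the sum of $\eps_{|k|}e(ky/M)$ over those $-M/2<k\leq M/2$ with $k/M\notin\Om_m$. It is real, and it differs in at most $m$ terms from the sum over $0<|k|<M/2$. Hence $|g|\leq10\sqrt{M/2}+m\leq9\sqrt M$.
\end{proof}

\section{A structural criterion for formal duality}\label{structural}

We describe a subset of $\QQ$ by its intersections with the cosets $u+\ZZ$. The group $\QQ/\ZZ$ plays two roles, as the set of cosets and as the set of frequencies, and formal duality exchanges them.

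\begin{prop}\label{criterion}
For $u\in\QQ/\ZZ$, let $U_u\subseteq\wh\ZZ$ be an open set of measure $w(u)$, where $0<\sum_uw(u)<\infty$. Put $\kappa(v)=\sum_uw(u+v)w(u)$. Suppose that for every $v\neq0$ at most one of the numbers $\wh\one_{U_u}(v)$ is nonzero, and that
\begin{equation}\label{exact}
\sum_u|\wh\one_{U_u}(v)|^2=\kappa(v).
\end{equation}
Represent each $u$ in $[0,1)$. Then for almost every $\om\in\wh\ZZ$ the set
\[\La=\{u+l:\ u\in\QQ/\ZZ,\ l\in\ZZ,\ \om+l\in U_u\}\]
has density $1$, is limit-periodic, and is formally self-dual. Moreover, $\La\cap(u+\ZZ)$ has density $w(u)$ for every $u$.
\end{prop}

\begin{proof}
Equation \eqref{exact} holds trivially at $v=0$. Summing over all $v$ and using Parseval's identity, we get $\sum_uw(u)=(\sum_uw(u))^2$. Hence $\sum_uw(u)=\sum_v\kappa(v)=1$.

For $m\in\ZZ$ put
\[C_m(u,u')=\int\one_{U_u}(\om+m)\one_{U_{u'}}(\om)\,d\om
=\sum_v\wh\one_{U_u}(v)\overline{\wh\one_{U_{u'}}(v)}\,e(vm).\]
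The hypotheses give
\begin{equation}\label{correlation}
C_m(u,u')=w(u)w(u')\quad(u\neq u'),\qquad
\sum_uC_m(u,u)=K(m):=\sum_v\kappa(v)e(vm).
\end{equation}
In particular, $J=\sum_u\one_{U_u}$ satisfies $\int J=1$ and $\int J^2\leq2$.

Choose $\om$ at which Birkhoff's ergodic theorem holds for the countably many integrable functions
\[J,\qquad J(\cdot+m)J,\qquad\one_{U_u}(\cdot+m)\one_{U_{u'}}.\]
Since $J(\om+l)=|\La\cap[l,l+1)|$, the set $\La$ is locally finite and has density $1$. Likewise $\La\cap(u+\ZZ)$ has density $w(u)$. Each $U_u$ is a countable disjoint union of cosets of subgroups $n\wh\ZZ$, and such a coset contributes to $\La$ a progression of density $1/n$. These densities add up to $1$, so $\La$ is limit-periodic.

We now compute the pair sums. Let $C_{m,R}(u,u')$ be $1/(2R)$ times the number of integers $l$ for which both $u+l+m$ and $u'+l$ lie in $\La_R$. For fixed $m$, we have $C_{m,R}\to C_m$ pointwise, and $\sum_{u,u'}C_{m,R}\to\sum_{u,u'}C_m$. All terms are nonnegative, so the convergence holds in $\ell^1$. Moreover, by Cauchy--Schwarz,
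\[\sum_{u,u'}C_{m,R}(u,u')\leq\frac1{2R}\sum_{-R\leq l<R}J(\om+l)^2,\]
which is bounded uniformly in $m$ and $R$. For a Schwartz function $f$, dominated convergence in $m$ therefore gives
\[\Sigma_f(\La)=\sum_{m,u,u'}C_m(u,u')f(m+u-u').\]
By \eqref{correlation}, a point $x\in\QQ\sm\ZZ$ has total weight $\kappa(x)$ in this sum, and an integer $m$ has weight $K(m)$. Thus
\begin{equation}\label{threeterms}
\Sigma_f(\La)=\sum_{x\in\QQ}\kappa(x)f(x)+\sum_{m\in\ZZ}K(m)f(m)-\kappa(0)\sum_{m\in\ZZ}f(m).
\end{equation}
Poisson summation on each coset of $\ZZ$ gives $\sum_x\kappa(x)f(x)=\sum_mK(m)\hat f(m)$. Since $K$ is even, the same identity holds with $f$ and $\hat f$ exchanged. So replacing $f$ by $\hat f$ exchanges the first two terms of \eqref{threeterms} and fixes the third, and $\Sigma_f(\La)=\Sigma_{\hat f}(\La)$.
\end{proof}

\begin{rem}
If $\kappa$ is the uniform distribution on $\Om_1$ or $\Om_2$, the right hand side of \eqref{threeterms} is the pair sum of $\ZZ$ or of TITO. For $\Om_n$ with $n>2$ it is the pair sum that a cyclic $(n,n,n,1)$ relative difference set would give. No such difference set exists; see \cite{LPS}.
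\end{rem}

\section{The extension method}\label{method}

We approach \eqref{exact} through periodic functions with values in $[0,1]$. Moving these values towards $0$ and $1$ creates new frequencies. Each new frequency requires mass on a new coset of $\ZZ$, and this mass changes $\kappa$ at the old frequencies. We provide for that change in advance, by keeping a constant surplus in the equations.

\begin{defn}\label{partial}
A \emph{partial solution} of \emph{level} $n$ and \emph{surplus} $\tau>0$ is a family of $n$-periodic functions $F_u:\ZZ\to[0,1]$, $u\in\Om_n$, with means $w(u)$, having the following property. For every $v\in\Om_n\sm\{0\}$, at most one of the numbers $\wh F_u(v)$ is nonzero, and
\begin{equation}\label{surplus}
\sum_u|\wh F_u(v)|^2=\sum_uw(u+v)w(u)+\tau.
\end{equation}
Its \emph{mass} is $W=\sum_uw(u)$.
\end{defn}

By Parseval's identity, the means of the functions $F_u^2$ add up to $W^2+(n-1)\tau$. Since $F_u^2\leq F_u$, every partial solution satisfies
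\begin{equation}\label{mass}
W\leq1.
\end{equation}

\begin{lemma}\label{extension}
Take a partial solution of level $n$, surplus $\tau$ and mass $W$. Let $n'>n$ be a multiple of $n$, and let $\la\in[0,1]$ satisfy $\tau':=\tau-(n'-n)\la^2>0$. Let $h$ be a real periodic function with
\begin{equation}\label{need}
|\wh h|^2=2\la W+(n'-2n)\la^2+\tau'\quad\text{on }\Om_{n'}\sm\Om_n,
\end{equation}
and $\wh h=0$ elsewhere. Suppose that $0\leq F_{u_0}+h\leq1$ for some $u_0\in\Om_n$. Then replacing $F_{u_0}$ by $F_{u_0}+h$, and setting $F_u\equiv\la$ for $u\in\Om_{n'}\sm\Om_n$, gives a partial solution of level $n'$ and surplus $\tau'$.
\end{lemma}

\begin{proof}
If $v\in\Om_n\sm\{0\}$, the left hand side of \eqref{surplus} is unchanged, and the sum on the right increases by $(n'-n)\la^2=\tau-\tau'$.

If $v\in\Om_{n'}\sm\Om_n$, only $F_{u_0}+h$ has a nonzero coefficient at $v$. The pairs $(u+v,u)$ with one entry in $\Om_n$ contribute $2\la W$ to the sum on the right. The other $n'-2n$ pairs contribute $\la^2$ each. So \eqref{surplus} is exactly \eqref{need}.
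\end{proof}

We call this an \emph{extension with density $\la$}. It does not change the Fourier coefficients of the old functions on $\Om_n$. In particular, it preserves their means.

A \emph{spare index} of a partial solution is an index $u_*$ such that $F_{u_*}$ is constant, with
\begin{equation}\label{spare}
2n\tau^{1/4}\leq F_{u_*}\leq1-2n\tau^{1/4}.
\end{equation}
Its existence implies $\tau\leq(4n)^{-4}$. The next proposition is the main step. It makes a function exactly $0$ or $1$ on a fixed proportion of a given progression.

\begin{prop}\label{step}
Take a partial solution of level $n$ with $w(0)=t>0$ and a spare index $u_*$. Let $u_0\neq u_*$, and suppose that $F_{u_0}$ has a constant value $b\in(0,1)$ on a progression $A=x+d\ZZ$, where $d\mid n$ and $d\geq6/t^2$. Then three extensions lead to a partial solution with the following properties.
\begin{enumerate}
\item Among the old functions, only $F_{u_*}$ and the restriction of $F_{u_0}$ to $A$ have changed.
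\item $F_{u_0}$ takes values in $\{0,1\}$ on at least one sixth of $A$.
\item At least two of the new indices are spare.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose the parameters. Put $a=\min(b,1-b)$ and $m=n/d$. By Dirichlet's theorem there are arbitrarily large odd primes $q$ such that $m$ divides $M=q+1$. Define
\[n_2=2dM,\qquad E=\frac{a^2q}{4d^2M^2},\qquad\la_0=\frac E{2t},\qquad\eta=\frac{a^4}{16t^2d^3M}.\]
Then $n_2\la_0^2\leq\eta/2$. Fix $q$ so large that $M>m^2$, $\eta<\tau$ and $\la_0\leq1/2$. Then fix $\sigma>0$ so small that
\begin{equation}\label{sigma}
\sigma\leq\eta/2,\qquad\sigma\leq E/2,\qquad4n_2\sigma^{1/4}\leq E/4.
\end{equation}
For $0\leq\la\leq\la_0$ put
\[\tau_1=\sigma+n_2\la^2\leq\eta<\tau,\qquad W_1=W+\sqrt{n(\tau-\tau_1)}.\]
The quantity $2\la W_1+\sigma$ is continuous in $\la$. It is less than $E$ at $\la=0$, and greater than $E$ at $\la=\la_0$, because $W_1\geq t$. So we may fix $\la$, and with it $\tau_1$ and $W_1$, such that
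\begin{equation}\label{tuned}
2\la W_1+\sigma=E.
\end{equation}

\emph{From level $n$ to level $2n$.} We use the density $\la_1=\sqrt{(\tau-\tau_1)/n}$, which gives surplus $\tau_1$ and mass $W_1$. The right hand side of \eqref{need} is
\[E_1=2\la_1W+\tau_1\leq2\sqrt\tau+\tau\leq4\sqrt\tau.\]
Let $h(ny)=(-1)^yn\sqrt{E_1}$, and $h=0$ outside $n\ZZ$. By \eqref{dilate}, $h$ has the required spectrum. Since $|h|\leq2n\tau^{1/4}$, we may add it to $F_{u_*}$, by \eqref{spare}.

\emph{From level $2n$ to level $n_2$.} We use density $0$, so the surplus and the mass do not change, and the right hand side of \eqref{need} is $\tau_1$. With $g$ as in Lemma~\ref{flat}, let
\[h(x+2dy)=2d\sqrt{\tau_1}\,g(y),\]
and $h=0$ outside $x+2d\ZZ$. We have $2dv\in\Om_M\sm\Om_m$ exactly when $v\in\Om_{n_2}\sm\Om_{2n}$, so $h$ has the required spectrum by \eqref{dilate}. As $a\leq1/2$ and $t\sqrt d\geq\sqrt6$,
\[|h|\leq18d\sqrt{\eta M}=\frac{9a^2}{2t\sqrt d}\leq a.\]
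Hence we may add $h$ to $F_{u_0}$.

\emph{From level $n_2$ to level $2n_2$.} We use density $\la$, which gives surplus $\sigma$. By \eqref{tuned}, the right hand side of \eqref{need} is $E$. With $c$ as in Lemma~\ref{conference}, let
\[h(x+d+2dy)=a\,c(y),\]
and $h=0$ outside $x+d+2d\ZZ$. By \eqref{dilate} and the definition of $E$, this function has the required spectrum. It is supported on the half of $A$ where $F_{u_0}$ still equals $b$, so we may add it to $F_{u_0}$.

Property (1) is clear. One of the numbers $b\pm a$ is $0$ or $1$, and $F_{u_0}$ now takes this value on at least $3/16$ of $A$, which proves (2). Finally, $W_1\leq1$ by \eqref{mass}, so \eqref{tuned} and \eqref{sigma} give
\[4n_2\sigma^{1/4}\leq E/4\leq\la\leq1/2.\]
Thus each of the $n_2$ indices added last is spare, which proves (3).
\end{proof}

\section{Unions of infinitely many progressions}\label{infinite}

\begin{proof}[Proof of Theorem~\ref{main}]
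The constant function $F_0\equiv t$ is a partial solution of level $1$, with any surplus we like. Fix an integer $n\geq6/t^2$. We extend to level $n$ with a small density $\la>0$, choosing the initial surplus so that the new one is $\la^8$. In Lemma~\ref{extension} we take $h(y)$ to be the appropriate positive multiple of $\sum_{v\in\Om_n\sm\{0\}}e(vy)$. It tends uniformly to $0$ with $\la$. So for small $\la$ the extension is allowed, and all $n-1$ new indices are spare.

We now proceed in rounds. A round starts with a partial solution of some level $d\geq6/t^2$ that has at least two spare indices. Choose one of them, $u_*$. List all pairs $(u,A)$, where $u\in\Om_d\sm\{u_*\}$ and $A$ is a residue class modulo $d$ on which $F_u$ is neither $0$ nor $1$. The list is finite, and it is nonempty because of the second spare index.

Apply Proposition~\ref{step} to the listed pairs in turn. The first application uses the spare index $u_*$, and each later one uses a spare index created by its predecessor. None of these indices occurs in the list. So, by property (1), $F_u$ is still constant on $A$ when the turn of $(u,A)$ comes. By property (3), the next round can start, and we choose its index $u_*$ among those created last.

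The levels tend to infinity, so the surpluses tend to zero by \eqref{spare}. Let $\Om$ be the union of the groups $\Om_d$, and fix $u\in\Om$. From some round on, $u$ is present and is never used as a spare index. In each such round, $F_u$ is not changed where it equals $0$ or $1$, and the measure of the set where $0<F_u<1$ is multiplied by at most $5/6$.

Let $U_u\subseteq\wh\ZZ$ be the set where $F_u$ is eventually equal to $1$. It is a union of residue classes, hence open. The functions $F_u$ converge to $\one_{U_u}$ almost everywhere, and so in $L^2$. For $u\notin\Om$ put $U_u=\varnothing$.

We check the hypotheses of Proposition~\ref{criterion}. The means $w(u)$ never change, so $U_u$ has measure $w(u)$, and $t\leq\sum_uw(u)\leq1$ by \eqref{mass}. If $v\in\Om\sm\{0\}$, the coefficients at $v$ are fixed once $v\in\Om_d$, and all functions introduced later have coefficient $0$ there. So at most one $\wh\one_{U_u}(v)$ is nonzero, and \eqref{surplus} becomes \eqref{exact} in the limit. If $v\notin\Om$, both sides of \eqref{exact} vanish.

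Proposition~\ref{criterion} now gives a formally self-dual limit-periodic set $\La$ of density $1$, with $\rho(\La\cap\ZZ)=w(0)=t$. Infinitely many $w(u)$ are positive, so $\La$ has positive density on infinitely many cosets of $\ZZ$. A periodic set differing from $\La$ in density zero would contain infinitely many rationals, and hence have a rational period. It would then meet only finitely many cosets of $\ZZ$, a contradiction.
\end{proof}

\section{The periodic case, revisited}\label{periodic}

Let $\La$ be a periodic set of density $1$ with a periodic formal dual, translated so that $0\in\La$. By \cite[Theorem 2.8 and Lemma 4.2]{CKRS}, there are an integer $N$ and sets $S,T\subseteq\ZZ_N$ with $N=|S||T|$, such that
\begin{equation}\label{cyclic}
\La=\frac1{|T|}(S+N\ZZ),\qquad\frac{\nu_S(y)}{|S|}=\frac{|T(\ze_N^y)|^2}{|T|^2}\quad(y\in\ZZ).
\end{equation}
Here $\ze_N=e(1/N)$, $T(X)=\sum_{j\in T}X^j$ is the mask polynomial of $T$, and $\nu_S(y)$ counts the ordered pairs in $S$ with difference $y$ modulo $N$. The second identity also holds with $S$ and $T$ exchanged. The pair may be taken \emph{primitive}, meaning that neither set lies in a coset of a proper subgroup.

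Applying the Galois group to \eqref{cyclic} shows that $\nu_S(y)$ depends only on $\gcd(y,N)$, and similarly for $\nu_T$ \cite{Sch,Mal}. Call a positive divisor $d$ of $N$ \emph{minimal} if $\nu_S(d)>0$, while $\nu_S(d')=0$ for every proper divisor $d'$ of $d$.

\begin{lemma}\label{popular}
If $d$ is minimal and $r=d/|T|$, then the proportion of points $x\in\La$ with $x+r\in\La$ is at least $r^2$.
\end{lemma}

\begin{proof}
Put $M=N/d$. For every prime power $p^j>1$ dividing $d$ we have $\nu_S(d/p^j)=0$, so the cyclotomic polynomial $\Phi_{Mp^j}$ divides $T(X)$. These polynomials are distinct, monic and irreducible, so their product divides $T(X)$ in $\ZZ[X]$. Now
\[\Phi_{Mp^j}(X)\equiv\Phi_M(X)^{\varphi(Mp^j)/\varphi(M)}\bmod p,\]
hence $\Phi_{Mp^j}(\ze_M)\in p\ZZ[\ze_M]$. Multiplying over all $p^j\mid d$ gives $T(\ze_M)\in d\ZZ[\ze_M]$.

Thus $|T(\ze_M)/d|^2$ is an algebraic integer. By \eqref{cyclic} it is a positive rational number, so it is at least $1$. The proportion in question is $\nu_S(d)/|S|=|T(\ze_M)|^2/|T|^2\geq r^2$.
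\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $d_1,\dotsc,d_k$ be the minimal divisors, and put $r_i=d_i/|T|$. If $\nu_S(y)>0$, then $\gcd(y,N)$ is divisible by some $d_i$. Therefore
\begin{equation}\label{cover}
\La-\La\subseteq r_1\ZZ\cup\dotsb\cup r_k\ZZ.
\end{equation}
Suppose that $\La$ has minimal distance at least $\de$. Each $r_i$ is a distance in $\La$, and $r_i^2\leq1$ by Lemma~\ref{popular}, so $\de\leq r_i\leq1$. For $x\in\La$, the interval $(x,x+1]$ contains at most $1/\de$ points of $\La$. Averaging over $x$ and using Lemma~\ref{popular} gives $k\de^2\leq1/\de$, that is, $k\leq\de^{-3}$.

Since $0\in\La$, by \eqref{cover} there is some $r=r_i$ such that $\La\cap r\ZZ$ has density at least $1/k$. Let $y\in\La$. By \eqref{cover} again, $\La\cap r\ZZ$ is covered by the $k$ progressions $y+r_j\ZZ$. So for some $j$, the set $r\ZZ\cap(y+r_j\ZZ)$ has density at least $1/k^2$. This set is a coset of $br_j\ZZ$, where $b$ is the denominator of $r_j/r$ in lowest terms. Hence
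\[b\leq k^2/r_j\leq\de^{-7},\qquad y\in r\ZZ+r_j\ZZ=\frac rb\,\ZZ.\]
It follows that $\La\subseteq(r/B)\ZZ$, where $B=\lcm(1,2,\dotsc,\lfloor\de^{-7}\rfloor)$. As $S$ is primitive, $\La$ generates the group $|T|^{-1}\ZZ$, and so
\[|T|\leq B/\de.\]

If an element of order $M$ in $\ZZ_N$ lies in $T-T$, then all elements of that order do, so $\varphi(M)\leq|T|^2$. As $T$ is primitive, $N$ is the least common multiple of these orders. Thus $N$ is bounded in terms of $\de$, and there are finitely many possibilities for $\La$.

For the last assertion, let $\de_0$ be the minimal distance of $\La$. By \eqref{cover} it is one of the $r_i$. The energy is the average over $x\in\La$ of $\sum_{y\in\La\sm\{x\}}|x-y|^{-s}$, and by Lemma~\ref{popular} it is at least $\de_0^{2-s}$. For $s>2$, an upper bound on the energy therefore gives a lower bound on $\de_0$.
\end{proof}

\section{Beyond periodic packings}\label{beyond}

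A lower bound on the distances in one set gives a gap in the spectrum of its formal dual. We use the following special case of \cite[Theorem 1]{EN}, stated in our normalization.

\begin{thm}[Eremenko--Novikov]\label{gap}
Let $g$ be a real measurable function of polynomial growth, not almost everywhere zero, whose distributional Fourier transform vanishes on $(-\de,\de)$. Then the number $s(r)$ of sign changes of $g$ on $[0,r]$ satisfies $\liminf_{r\to\infty}s(r)/r\geq2\de$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{rigid}]
For sets of density $1$ formal duality is symmetric, so we may assume that $\Ga$ has minimal distance $\de>0$. Write $\La=\bigcup P_j$ as in Definition~\ref{lp}, and put $\eps_j=1-\rho(P_j)$. The periods of the $P_j$ are commensurable, so we may choose periods $L_j$ with $L_{j+1}\in L_j\ZZ$. The limit
\[a(k)=\lim_{R\to\infty}\frac1{2R}\sum_{x\in\La_R}e(-kx)\]
exists for every real $k$, and it differs by at most $\eps_j$ from the corresponding limit $a_j(k)$ for $P_j$.

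We claim that $a(k)=0$ for $0<|k|<\de$. Take a Schwartz function $\phi$ with $\hat\phi(k)=1$ and $\hat\phi$ supported in $(-\de,\de)\sm\{0\}$, and define $f$ by $\hat f=|\hat\phi|^2$. Then $\hat f$ vanishes on $\Ga-\Ga$, so $\Sigma_f(\La)=0$. This says that $G_R(z)=\sum_{x\in\La_R}\phi(z-x)$ satisfies $\|G_R\|_2^2=o(R)$. By Cauchy--Schwarz on $[-2R,2R]$, and the decay of $\phi$ elsewhere, $\|G_R\|_1=o(R)$. As $\wh G_R(k)=\sum_{x\in\La_R}e(-kx)$, the claim follows.

Next we pass to a random translate of $\La$, for which the spectral gap is exact. Choose $\om=(\om_j)$ from the compact group $X=\varprojlim\RR/L_j\ZZ$ according to Haar measure, and form the increasing union
\[\La^\om=\bigcup_j(P_j+\om_j).\]
The expected number of points of $\La^\om$ in an interval $I$ is $|I|$. For $\La^\om\sm(P_j+\om_j)$ it is $\eps_j|I|$. In particular, $\sum_{x\in\La^\om}(1+x^2)^{-1}$ is almost surely finite.

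Let $\phi$ be a Schwartz function with $\hat\phi$ supported in $(-\de,\de)$. By Poisson summation, $\sum_{x\in\La^\om}\phi(x)$ is the limit in $L^1(X)$ of
\[\sum_{x\in P_j}\phi(x+\om_j)=\sum_{k\in L_j^{-1}\ZZ}\overline{a_j(k)}\,\hat\phi(k)\,e(k\om_j).\]
By the claim, all nontrivial Fourier coefficients of this limit vanish, so it equals $\hat\phi(0)$ almost surely. Apply this to a countable dense set of such $\phi$. We find that, almost surely, the Fourier transform of the counting measure of $\La^\om$ minus Lebesgue measure vanishes on $(-\de,\de)$.

Fix $j$ with $\eps_j<\de$, put $L=L_j$, and consider the step function
\[g_\om(z)=|\La^\om\cap[z,z+L)|-L.\]
Almost surely it has polynomial growth and the same spectral gap. It jumps at $z$ only if exactly one of $z$ and $z+L$ lies in $\La^\om$, and that point cannot lie in $P_j+\om_j$. So the expected number of jumps in $[0,r]$ is at most $2\eps_jr$. By Fatou's lemma, with positive probability the jumps have lower density less than $2\de$. Every sign change requires a jump, so Theorem~\ref{gap} gives $g_\om=0$ for some $\om$.

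For this $\om$, the set $\La^\om$ is a union of exactly $L$ cosets of $L\ZZ$. It contains a translate of every $P_i$, so every $P_i$ meets at most $L$ cosets of $L\ZZ$. The same is then true of $\La$. Thus $\La+L\ZZ$ is a periodic set of density $1$ containing $\La$.

In particular, $\La$ has positive minimal distance, and the same argument applies to $\Ga$. Removing a subset of density zero from a periodic set does not change its average pair sums. So the two periodic sets are formally dual.
\end{proof}

\end{document}
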